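\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Power laws and the droop-head in a weighted evolving network with struggling nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strength and degree distributions of real networks often follow a power law in the tail and bend away from it at the head. Fu \emph{et al.} modelled this by letting nodes of strength below $s_c$ link to one another, with probability $p$, in the Barrat--Barth\'elemy--Vespignani (BBV) model, and reported three power laws from simulations. We prove these power laws for all parameter values, up to the natural cutoff, and find their exponents. With $m$ edges per newcomer, reinforcement $\delta$ and $s_c>m$, the strength and degree exponent is $2+\lceil s_c\rceil/[m(1+2\delta)]$ for every $p>0$. We also enclose the amplitude of the integrated strength tail between two explicit constants. Both exceed the mean-field value, which explains the droop-head, and for the BBV model their ratio is at most $1+1/(8m)$. In an explicit parameter range we prove that limiting distributions exist and have exact power-law asymptotics.
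\end{abstract}

\maketitle

\section{Introduction}

Systems as different as the Internet, air traffic and scientific collaboration can be represented as networks, and many have a degree distribution with a tail $P(k)\sim k^{-\gamma}$ \cite{Review}. Growth with preferential attachment accounts for such tails \cite{BA}. For unweighted networks the theory is well established. The exact degree law is known, including its correction to the mean-field amplitude \cite{Exact}, and martingales and branching processes describe the growth of the hubs \cite{Mori,Branch}.

Real links also differ in intensity \cite{Data}. Each edge $e$ then carries a weight $w_e$, and node $i$ has the strength
\begin{equation}
s_i=\sum_{e\ni i}w_e .
\end{equation}
In the BBV model \cite{BBV}, newcomers choose nodes by strength and reinforce the edges of the chosen nodes. A mean-field calculation gives the exponent $2+1/(1+2\delta)$ for strength and degree, and $2+1/\delta$ for weight. It is hard to go further, because a node also gains strength when a neighbor is chosen, by an amount that depends on that neighbor's strength. There is thus no closed master equation. Dorogovtsev and Mendes \cite{DM} obtained solvable models by reinforcing one edge at a time. Rigorous results exist for other weighted growth rules \cite{Other} and for attachment influenced by fixed weights of neighbors \cite{FI}. We know of none for the BBV rule itself.

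Fu \emph{et al.} \cite{Fu} added links between ``struggling'' nodes of low strength. Their simulations indicated power laws for strength, degree and weight, a droop-head and a heavy tail in the first two, and linear growth of individual strengths and weights. They gave no formula for the exponents.

Here we analyze their model, and with it the BBV model, without the mean-field approximation. The main step is to enclose the network between two branching processes. We use the propagation of convexity, a method known from the comparison of semimartingales \cite{Convex}. The upper process corresponds to the master equation of one of the models in Ref.~\cite{DM}.

Section II defines the model. Section III states the results and then proves them. Section IV concludes and lists what remains open.

\section{The model}

Fix an integer $m\ge1$ and numbers $\delta\ge0$, $s_c>0$, $p\in[0,1]$. The seed is a finite graph with unit weights and minimum degree at least $m$. Time $t$ is the number of nodes, nodes are numbered by birth, and $S(t)=\sum_is_i(t)$. Each step has two phases.

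\emph{Growth.} A newcomer draws $m$ targets independently, choosing $i$ with probability $s_i/S$, and is joined to each by an edge of weight 1. Each draw of $i$ adds $\delta w_e/s_i$ to every old edge $e\ni i$. These quantities are computed at the start of the step. Repeated draws give parallel edges, which we keep separate.

\emph{Struggle.} Let $G=\{i:s_i<s_c\}$, updated after every link. Links of weight 1 are added inside $G$. Reference \cite{Fu} does not spell out the schedule, so we treat two rules, of which A is our literal reading.
\begin{itemize}
\item[A.] The members of $G$ are visited in order of birth. A visited node that is still in $G$ makes an attempt: with probability $p$ it picks another member uniformly, and links to it unless they are adjacent.
\item[B.] There is one attempt per step: with probability $p$, a uniformly chosen non-adjacent pair in $G$ is linked, if one exists.
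\end{itemize}
Starting the struggle after a fixed delay, as in Ref.~\cite{Fu}, changes only constants. The case $p=0$ is the BBV model.

Put $r=(\lceil s_c\rceil-m)_+$ if $p>0$, and $r=0$ if $p=0$. No node receives more than $r$ struggle links. Define
\begin{equation}
\rho=\begin{cases}r/2&\text{(rule A)},\\ \min(p,r/2)&\text{(rule B)},\end{cases}\qquad
\sigma=m+r,\quad \kappa=1+2\delta,\quad \lambda=2+2\delta+\frac{2\rho}{m},\quad a=\frac\lambda\kappa,\quad b=\frac{\lambda}{2\delta}.
\end{equation}
Both $a$ and $b$ exceed 1, and statements about weights assume $\delta>0$. We call the model \emph{saturated} if $\rho=r/2$, which includes rule A and the BBV model. Then $a=1+\sigma/(m\kappa)$. Set $\sigma_+=\sigma$. Set $\sigma_-=\sigma$ in the saturated case and $\sigma_-=m$ otherwise.

The comparison processes $(Z^\pm_u,K^\pm_u)_{u\ge0}$ start from $(\sigma_\pm,\sigma_\pm)$ and have generators
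\begin{gather}
\cL_\pm g(z,k)=z\,[g(z+1+\delta,k+1)-g(z,k)]+z\,\cD_\pm g(z,k),\\
\cD_+g=g(z+\delta,k)-g(z,k),\qquad \cD_-g=\delta\,\partial_zg .\nonumber
\end{gather}
Gains from neighbors thus arrive in lumps of size $\delta$ in the upper process, and continuously in the lower one. Both are branching processes: a process started from $v+v'$ is the sum of independent ones started from $v$ and $v'$.

The martingale $e^{-\kappa u}Z_u^\pm$ is bounded in every $L^q$, by the computation of Lemma~\ref{mom} below in continuous time. Its limit $\xi_\pm$ has mean $\sigma_\pm$, and
\begin{equation}
\operatorname{Var}\xi_-=\sigma_-(1+\delta)^2/\kappa,\qquad \operatorname{Var}\xi_+=\sigma_+[(1+\delta)^2+\delta^2]/\kappa .\label{var}
\end{equation}
Since $Z_u-\kappa K_u$ is a martingale with variance $O(e^{\kappa u})$, we also have $e^{-\kappa u}K^\pm_u\to\xi_\pm/\kappa$ in $L^2$. The backward equation gives $\E e^{-\theta\xi_\pm}=e^{-\sigma_\pm\phi(\theta)}$, where $\phi(0)=0$, $\phi'(0)=1$ and
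\begin{equation}
\kappa\theta\phi'=\Psi_\pm(\phi),\qquad \Psi_-(y)=1-e^{-(1+\delta)y}+\delta y,\qquad \Psi_+(y)=2-e^{-(1+\delta)y}-e^{-\delta y}.\label{lap}
\end{equation}
The constants $A_\pm=\E\xi_\pm^a$ are therefore given by quadratures.

For edges, let $W^\pm_u$ start from 1 and have generator $2w\cD_\pm$. Then $W^-_u=e^{2\delta u}$, and $W^+/\delta$ is a Yule process. The limits of $e^{-2\delta u}W^\pm_u$ have $b$-th moments $B_-=1$ and $B_+=\delta^b\Gamma(b+1/\delta)/\Gamma(1/\delta)$.

\section{Analytical results}

\subsection{Statements}

Let $P_t$ be the empirical distribution over nodes or over edges. For $X=s,k,w$ define the integrated tail $R_t^X(x)=\int_x^\infty P_t(X>y)\,dy$. Let $U$ be an independent exponential time of rate $\lambda$. Put $R^s_\pm(x)=\E(Z^\pm_U-x)_+$, and define $R^k_\pm$ and $R^w_\pm$ likewise from $K^\pm$ and $W^\pm$.

\begin{theorem}[three power laws]\label{main}
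Let $x=x(t)\ge1$. Assume $x=o(t^{1/a})$ if $X=s$ or $k$, and $x=o(t^{1/b})$ if $X=w$. For every $\varepsilon>0$, with probability tending to one,
\begin{equation}
(1-\varepsilon)R^X_-(x)\le R^X_t(x)\le(1+\varepsilon)R^X_+(x).\label{sand}
\end{equation}
As $x\to\infty$,
\begin{equation}
R^s_\pm(x)\sim\frac{A_\pm x^{1-a}}{a-1},\qquad R^k_\pm(x)\sim\kappa^{-a}R^s_\pm(x),\qquad R^w_\pm(x)\sim\frac{B_\pm x^{1-b}}{b-1}.\label{asym}
\end{equation}
Consequently, with probability tending to one, $P_t(s>x)$ and $P_t(k>x)$ lie between positive constant multiples of $x^{-a}$, and $P_t(w>x)$ between such multiples of $x^{-b}$.
\end{theorem}

In the usual convention the exponents are
\begin{equation}
\gamma=1+a=2+\frac{m+2\rho}{m(1+2\delta)},\qquad \gamma_w=1+b=2+\frac{m+\rho}{m\delta}.
\end{equation}
Under rule A they are the same for all $p>0$, and they jump at $p=0$ when $s_c>m$. Under rule B they increase linearly in $p$ up to $p=r/2$ and are constant beyond. In the saturated case with $\delta=0$ the two bounds coincide, and the degree law converges to that of a Yule process at time $U$:
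\begin{equation}
P(k)=\lambda\,\frac{\Gamma(\sigma+\lambda)\,\Gamma(k)}{\Gamma(\sigma)\,\Gamma(k+\lambda+1)},\qquad k\ge\sigma .
\end{equation}

The next result concerns the head. In the saturated case all but $o(t)$ nodes have $s\ge k\ge\sigma$, by Lemma~\ref{links} below. The mean-field trajectory $s_i=\sigma(t/i)^{1/a}$ would give the pure power law $P(s>x)=(\sigma/x)^a$, whose amplitude is $\sigma^a$.

\begin{theorem}[amplitude and head]\label{head}
Assume that the model is saturated.
\begin{itemize}
\item[(i)] The functions $(a-1)x^{a-1}R^s_\pm(x)$ are nondecreasing. They rise from $\sigma^a$ at $x=\sigma$ to $A_\pm$, and $A_+\ge A_->\sigma^a$.
\item[(ii)] If $\gamma\le3$, then $A_+/A_-\le1+a\delta^2/(2m\kappa^2)$. For the BBV model this is at most $1+1/(8m)$, for every $\delta$.
\item[(iii)] If $\delta\ge1/2$ and $\sigma\ge2$, then $A_+<(\kappa\sigma)^a$.
\end{itemize}
\end{theorem}

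For example, rule A with $m=3$, $\delta=1$, $s_c=9$ and any $p>0$ has $a=2$. Equation (\ref{var}) gives $A_-=93$ and $A_+=96$, against the mean-field value 81.

By (i), the tail $Ax^{-a}$ extrapolated back to $x=\sigma$ exceeds 1 for every $A\in[A_-,A_+]$. The strength distribution thus lies below its asymptote at the head. This droop-head is caused by fluctuations, and it is present already at $p=0$. For the degree the extrapolated value is $A/(\kappa\sigma)^a$. In this sense the degree has a droop-head at $\delta=0$, but a \emph{raised} head in case (iii).

\begin{theorem}[time evolution]\label{time}
Almost surely, for every node $i$ and edge $e$, the ratios $s_i(t)/t^{1/a}$ and $w_e(t)/t^{1/b}$ converge to finite positive limits, and $s_i(t)/k_i(t)\to\kappa$. The maximum strength, degree and weight, divided by $t^{1/a}$, $t^{1/a}$ and $t^{1/b}$, also converge to finite positive limits.
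\end{theorem}

Growth is therefore sublinear, and the linear growth reported in Ref.~\cite{Fu} cannot persist. Nor is there a tail heavier than the power law: Theorem~\ref{main} holds up to the scale at which the distribution ends.

\begin{theorem}[limiting distributions]\label{limit}
Assume either that $r=0$, or that rule A is used with $r$ odd and $p<1$. If $3m\delta<\sigma$, the empirical distributions of $(s,k)$ and of $w$ converge weakly, in probability, to deterministic laws. For some $A\in[A_-,A_+]$ and $B\in[B_-,B_+]$, these laws satisfy
\begin{equation}
P(s>x)\sim Ax^{-a},\qquad P(k)\sim aA\kappa^{-a}k^{-\gamma},\qquad P(w>x)\sim Bx^{-b}.
\end{equation}
\end{theorem}

This covers the BBV model for $\delta<1/3$, and any $\delta$ for suitably high thresholds.

\subsection{Preliminary estimates}

Below, $C$ denotes a constant that may change from line to line, $\E_n$ is expectation given the history up to time $n$, and $h_n=m/S(n)$. Note that $h_n\le1/n$ and $k_i\le s_i$. A draw of a neighbor $l$ gives node $i$ the amount $\delta w_{il}/s_l$, where $w_{il}$ is the total weight between them. Hence the increments in the growth phase are bounded and nonnegative, and
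\begin{equation}
\E_n\Delta s_i=\kappa h_ns_i,\qquad \E_n\Delta k_i=h_ns_i,\qquad \E_n\Delta w_e=2\delta h_nw_e .\label{drift}
\end{equation}
Let $L(t)$ be the number of struggle links, and let $d_i$ be $r$ minus the number of them at node $i$. Then $Q(t):=\sum_id_i(t)=rt-2L(t)\ge0$.

\begin{lemma}\label{links}
$\E|L(t)-\rho t|\le C\sqrt t$.
\end{lemma}

\emph{Proof.} Assume $r\ge1$. A newcomer can leave $G$ with $d_i>0$ only after gaining at least $c_0=s_c-\sigma+1>0$ from later growth phases while in $G$. Call this an early exit. By (\ref{drift}), each member of $G$ gains at most $C/n$ on average in step $n$.

Consider the saturated case, and let $D=\sum_{i\in G}\lceil s_c-s_i\rceil$ be the total deficit, so that $|G|\le D\le r|G|$. Growth raises $D$ by at most $r$, and each link lowers it by 2. Put $\mu=2r$ for rule A and $\mu=r$ for rule B. There are constants $J_0$ and $D_0\ge\mu$ such that, if $D\ge D_0$, the first $J_0$ attempts create at least $\mu/2$ links on average. For rule B take $J_0=1$. For rule A take $J_0=\lceil2r/p\rceil$: members of $G$ have fewer than $s_c$ neighbors, so each of these attempts succeeds with probability at least $p/2$ when $|G|$ is large.

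If the deficit after growth is $D'\ge D_0$, its mean square after the struggle is at most $(D'-\mu)^2+4J_0^2$. If $D'<D_0$, it is bounded. Hence
\begin{equation}
\E_nD(n+1)^2\le(D(n)+r-\mu)^2+C.\label{foster}
\end{equation}
It follows that $\E|G(n)|\le C\sqrt n$. The mean number of early exits up to time $t$ is then at most $C\sum_{n\le t}\E|G(n)|/n\le C\sqrt t$. Only seed nodes, members of $G$ and early exits contribute to $Q$, so $\E Q(t)\le C\sqrt t$.

Now take rule B with $p<r/2$, and consider the last $M=\lfloor\sqrt n\rfloor$ newcomers at time $n$. Their mean number of early exits is at most $CM^2/n\le C$. By the Markov and Chebyshev inequalities, outside an event of probability $O(1/M)$, at most $\varepsilon M$ of them have exited early and at most $(p+\varepsilon)M$ links have been made in those steps. At least $[1-\varepsilon-2(p+\varepsilon)/r]M$ of them are then in $G$. For small $\varepsilon$ and large $n$, this guarantees a non-adjacent pair. So $L(t)$ differs from a binomial $(t,p)$ variable by $O(\sqrt t)$ in mean. $\square$

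We have $S(t)=2m(1+\delta)t+2L(t)+O(1)$. Thus $\omega_n=|h_n-1/(\lambda n)|+n^{-2}$ has mean $O(n^{-3/2})$, and $\sum\omega_n<\infty$ almost surely. Let $T$ be the first time at which the partial sum exceeds a level $\Lambda$. The probability that $T=\infty$ tends to one as $\Lambda\to\infty$. We may therefore argue on $\{T=\infty\}$ and let constants depend on $\Lambda$. Up to time $T$, the product $\Pi_n=\prod_{j<n}(1+\kappa h_j)$ is within constant factors of $n^{1/a}$.

\begin{lemma}\label{mom}
Let $Y_i=\sup_{i\le n\le T}s_i(n)(i/n)^{1/a}$, with $Y_i=0$ if $T<i$. Then $\sup_i\E Y_i^q<\infty$ for every $q\ge1$. The same holds for edge weights, with $b$ in place of $a$ and $i$ replaced by the rank of the edge in order of creation.
\end{lemma}

\emph{Proof.} The quantity $z=s_i+d_i$ is unchanged by struggle links. For integer $q\ge1$, (\ref{drift}) and the boundedness of the increments give
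\[
\E_nz(n+1)^q\le(1+\kappa h_n)^qz(n)^q+Ch_nz(n)^{q-1}.
\]
Let $M_q=\sup_n\E[(z/\Pi)^q(n\wedge T);\,T\ge i]$. Then $M_q\le Ci^{-q/a}+CM_{q-1}\sum_{n\ge i}n^{-1-1/a}$, so $M_q\le Ci^{-q/a}$ by induction. Apply Doob's inequality to the stopped submartingale $s_i/\Pi$. For edges replace $\kappa$ by $2\delta$, and note that the rank and the creation time of an edge are within constant factors of each other. $\square$

\subsection{Proof of Theorem \ref{main}}

\emph{Reduction.} Let $\tau=tx^{-a}$, which tends to infinity, and $u(y)=\lambda^{-1}\log(x^a/y)$. Then
\begin{align}
x^{a-1}R^s_t(x)&=\frac1\tau\sum_{i\le t}\Big(\frac{s_i(t)}x-1\Big)_+,\label{sum}\\
x^{a-1}R^s_\pm(x)&=\int_0^{x^a}\E\big(y^{-1/a}e^{-\kappa u(y)}Z^\pm_{u(y)}-1\big)_+\,dy,\label{int}
\end{align}
and likewise for degrees. Fix $q>a$. The integrand is at most $C\min(y^{-1/a},y^{-q/a})$. By Lemma~\ref{mom}, so is the mean on $\{T=\infty\}$ of the $i$-th summand, with $y=i/\tau$. Dominated convergence and $\int_0^\infty(\xi y^{-1/a}-1)_+dy=\xi^a/(a-1)$ give (\ref{asym}).

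In particular (\ref{int}) is bounded away from zero for $x\ge1$, so it suffices to compare (\ref{sum}) and (\ref{int}) up to small additive errors. The same bound lets us keep only the nodes in $I=\{i\le t:\varepsilon\tau\le i\le\tau/\varepsilon\}$, and the matching part of the integral. We may then replace $(\,\cdot-1)_+$ by a uniformly close, smooth, nondecreasing convex function $f\ge0$ with bounded $f'$ and $f''$. Constants may now depend on $\varepsilon$ and $f$.

\emph{The propagated function.} For $\varepsilon\tau\le n\le t$, put $u_n=\lambda^{-1}\log(t/n)$ and $\beta_n=e^{\kappa u_n}/x=(\tau/n)^{1/a}$. Let $V^\pm_n(v)$ be the mean of $f(Z^\pm_{u_n}/x)$ for the process started from $v=(z,k)$. For degrees use $K^\pm$ instead of $Z^\pm$. Write $|v|=z+k$.

By the branching property, adding $v'\ge0$ to the starting point adds to the argument of $f$ an independent nonnegative variable of mean at most $\beta_n|v'|$. Hence, for either sign,
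\begin{gather}
0\le V_n(v+v')-V_n(v)\le C\beta_n|v'|,\label{d1}\\
0\le V_n(v+v'+v'')-V_n(v+v')-V_n(v+v'')+V_n(v)\le C\beta_n^2|v'||v''|.\label{d2}
\end{gather}
So $V_n$ is convex in $z$ with a Lipschitz derivative, and $0\le\cL V_n\le Cz\beta_n$. Also $|\cL V_n(v+v')-\cL V_n(v)|\le C(\beta_n+z\beta_n^2)|v'|$. In the time $u_n-u_{n+1}=1/(\lambda n)+O(n^{-2})$, the process moves by $O(z/n)$ on average. Dynkin's formula therefore gives
\begin{equation}
V_n(v)-V_{n+1}(v)=\frac{\cL V_{n+1}(v)}{\lambda n}+O\big(n^{-2}(1+z^2\beta_n^2)\big).\label{back}
\end{equation}

\emph{One step of the network.} Put $v_i=(z,k)=(s_i+d_i,k_i+d_i)$. This vector starts at $(\sigma,\sigma)$ and changes only in growth phases. Its increment is a sum of $m$ conditionally independent terms, each of mean size $O(s_i/n)$. By (\ref{d2}), their mean effects on $V=V_{n+1}$ add, up to an error $O(n^{-2}z^2\beta_n^2)$. Up to this error, the mean change of $V(v_i)$ is
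\begin{equation}
h_n\Big\{s_i\,[V(z+1+\delta,k+1)-V(z,k)]+\sum_ls_l\,[V(z+\alpha_l\delta,k)-V(z,k)]\Big\},\label{step}
\end{equation}
where $\alpha_l=w_{il}/s_l\in[0,1]$. By convexity, the last bracket lies between $\alpha_l\cD_-V$ and $\alpha_l\cD_+V$. Since $\sum_ls_l\alpha_l=s_i$, the expression (\ref{step}) lies between $h_n(s_i/z)\cL_-V$ and $h_n(s_i/z)\cL_+V$. The strengths of the neighbors have dropped out.

For $i\in I$ and $n<T$ we have $z\beta_n\le CY_i$. Combining (\ref{back}) and (\ref{step}),
\begin{align}
\E_nV^+_{n+1}(v_i(n+1))-V^+_n(v_i(n))&\le C\omega_n(1+Y_i^2),\label{up}\\
\E_nV^-_{n+1}(v_i(n+1))-V^-_n(v_i(n))&\ge-C\omega_n(1+Y_i^2)-Cd_i(n)\beta_n/n .\label{low}
\end{align}
For the lower bound in the unsaturated case, use $v_i=(s_i,k_i)$ instead. It starts at or above $(m,m)$, and the term with $d_i$ is absent. Struggle links can only increase $V^-$, so we discard their contribution.

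\emph{Summation.} Sum over $i\in I$ and $i\le n<t$. The terms with $\omega_n$ are $o(\tau)$ in probability, because $\E\sum_{i\in I}(1+Y_i^2)\le C\tau$ and $\sum_{n\ge\varepsilon\tau}\omega_n\to0$. In the saturated case $\sum_{i\in I}d_i(n)\le Q(n\wedge\lfloor\tau/\varepsilon\rfloor)$, which has mean $O(\sqrt\tau)$. As $\sum_{n\ge\varepsilon\tau}\beta_n/n\le C$, the terms with $d_i$ are also $o(\tau)$. For the same reason, dropping $d_i$ from $v_i(t)$ costs $o(\tau)$.

It remains to bound the martingale part. In one growth phase, the sum of $|\Delta v_i|$ over all old nodes equals $m(2+2\delta)$. By (\ref{d1}), the martingale increment at a step $n<T$ therefore has conditional variance at most
\[
C\beta_n^2\,\E_n\sum_{i\in I}|\Delta v_i|\le C\frac{\beta_n^2}{n}\sum_{i\in I}s_i(n)\le C\frac{\beta_n}{n}\sum_{i\in I}Y_i .
\]
The stopped martingale thus has variance $O(\tau)$. We obtain, with errors $o(\tau)$ in probability,
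\[
\sum_{i\in I}V^-_i(\sigma_-,\sigma_-)-o(\tau)\le\sum_{i\in I}f\big(s_i(t)/x\big)\le\sum_{i\in I}V^+_i(\sigma_+,\sigma_+)+o(\tau),
\]
and likewise for degrees. The outer sums are Riemann sums of bounded monotone functions of $i/\tau$, and they approximate the truncated, smoothed version of (\ref{int}). This proves (\ref{sand}) for $s$ and $k$.

\emph{Edges.} Replace $\kappa,a,Z$ by $2\delta,b,W$, and let $I$ be the set of edges created at times in $[\varepsilon\tau,\tau/\varepsilon]$. No term $d_i$ is needed. Expression (\ref{step}) becomes $h_n\sum_{l\in e}s_l[V(w+\delta w/s_l)-V(w)]$. Since $w\le s_l$, this lies between $2h_nw\cD_-V$ and $2h_nw\cD_+V$. The weights of old edges increase by $m\delta$ in total per step, so the variance bound is unchanged. By Lemma~\ref{links}, there are $(m+\rho)n+o(n)$ edges at time $n$. The factor $m+\rho$ in the Riemann sum cancels against the normalization of $P_t$.

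\emph{Tails.} For $M>1$,
\[
\frac{R_t(x)-R_t(Mx)}{(M-1)x}\le P_t(X>x)\le\frac{2R_t(x/2)}{x}.
\]
Take $M$ to be a large constant and apply (\ref{sand}) and (\ref{asym}). For $x\le2$ the required upper bound is trivial. $\square$

\subsection{Proof of Theorem \ref{head}}

(i) The integrand in (\ref{int}) is the mean of a convex function of a martingale at the time $u(y)$, which increases with $x$. The range of integration also increases, so the functions are nondecreasing. Since $Z\ge\sigma$, we have $R^s_\pm(\sigma)=\E Z_U-\sigma=\sigma/(a-1)$. Theorem~\ref{main} gives $A_-\le A_+$. Jensen's inequality and (\ref{var}) give $A_->\sigma^a$.

(ii) Let $F(z)$ be the mean of $\xi_-^a$ for the process started from $z$. Then $F(z)\ge z^a$ and $F(\sigma)=A_-$. Also $\cL_-F=\lambda F$, because $e^{-\lambda u}F(Z^-_u)$ is a martingale. We claim that
\begin{equation}
F''(z)\le a(a-1)z^{a-2}.\label{Fpp}
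\end{equation}
For $a=2$ this follows from (\ref{var}). For $1<a<2$, use $y^a=c_a\int_0^\infty(e^{-\theta y}-1+\theta y)\theta^{-1-a}d\theta$ with $c_a=a(a-1)/\Gamma(2-a)$. It gives
\[
F''(z)=c_a\int_0^\infty\phi^2e^{-z\phi}\,\theta^{-1-a}\,d\theta .
\]
The derivative of $\Psi=\Psi_-$ is convex and $\Psi'(0)=\kappa$, so $\Psi(\phi)\le\phi[\kappa+\Psi'(\phi)]/2$. By (\ref{lap}),
\[
\frac{d}{d\phi}\log\frac{\theta\Psi}{\phi^2}=\frac{\kappa+\Psi'}{\Psi}-\frac2\phi\ge0 .
\]
Hence $\theta\Psi\ge\kappa\phi^2$, which means $d\theta/\theta^2\le d\phi/\phi^2$. Jensen's inequality gives $\phi\le\theta$. Therefore $F''(z)\le c_a\int_0^\infty\phi^{1-a}e^{-z\phi}d\phi$, which is (\ref{Fpp}).

It follows that $\cL_+F-\lambda F=z(\cD_+-\cD_-)F\le\frac12\delta^2a(a-1)z^{a-1}$. By concavity, $\E(Z^+_u)^{a-1}\le(\sigma e^{\kappa u})^{a-1}$. Dynkin's formula for $e^{-\lambda u}F(Z_u^+)$ and the bound $F(z)\ge z^a$ now give
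\[
A_+-A_-\le\frac{\delta^2a(a-1)\sigma^{a-1}}{2\kappa}=\frac{a\delta^2}{2m\kappa^2}\,\sigma^a .
\]
Divide by $A_-\ge\sigma^a$. For the BBV model $a=(2+2\delta)/\kappa\le2$, and $8\delta^2(1+\delta)\le\kappa^3$.

(iii) Put $c=1+\delta$ and $g(z)=c^a\Gamma(z/c+a)/\Gamma(z/c)$. This is the $a$-th moment of a gamma process of mean $z$, so $g$ is convex and $g(z)\ge z^a$. We have $z[g(z+c)-g(z)]=acg(z)$. Convexity then gives $\cL_+g\le(1+\delta/c)acg=\lambda g$, and so $A_+\le g(\sigma)$. The digamma function is concave and lies below the logarithm, whence $g(\sigma)<(\sigma+ac/2)^a$. Finally, $a/\sigma=1/\sigma+1/(m\kappa)\le1$ and $c\le4\delta$, so $\sigma+ac/2\le\kappa\sigma$. $\square$

\subsection{Proof of Theorem \ref{time}}

We use standard martingale theorems \cite{HH}. From (\ref{drift}) and $y-y^2/2\le\log(1+y)\le y$,
\[
\log s_i(t)=\kappa\sum_{n<t}h_n+M_t+O\Big(1+\sum_{n<t}\frac{h_n}{s_i(n)}\Big).
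\]
Here $M$ is a martingale with conditional variances at most $Ch_n/s_i(n)$, and the remainder converges if the last sum does. Since $\sum h_n=\infty$, the conditional Borel--Cantelli lemma gives $s_i\to\infty$. The last two terms are then $o(\log t)$, so $s_i(t)=t^{1/a+o(1)}$. This in turn gives $\sum h_n/s_i(n)<\infty$, and both terms converge. As $\kappa\sum_{n<t}h_n-a^{-1}\log t$ converges, $s_i(t)/t^{1/a}$ has a finite positive limit. L\'evy's extension of the Borel--Cantelli lemma gives $k_i(t)\sim\sum_{n<t}h_ns_i(n)\sim s_i(t)/\kappa$.

For an edge $e$ between $i$ and $j$, the relative increment $\Delta w_e/w_e$ has conditional mean $2\delta h_n$. Its conditional second moment is at most $Ch_n(1/s_i+1/s_j)$, which is summable. Hence $\log w_e(t)-b^{-1}\log t$ converges.

By Lemma~\ref{mom} with $q>a$, the sum $\sum_i\sup_t(s_i(t)/t^{1/a})^q$ is almost surely finite. Nodes of large index are thus uniformly negligible, and the maximum strength and degree converge as stated. For edges take $q>b$. $\square$

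\subsection{Proof of Theorem \ref{limit}}

We show that the network is close to one grown in finitely many batches, and that the latter converges.

\emph{Step 1: coupling.} Fix $\eta\in(0,1)$ and an integer $J$, and put $t_j=\lfloor t(1+\eta)^{j-J}\rfloor$ for $0\le j\le J$. We build a primed network on the same nodes. At time $t_0$ it is a cycle with all weights $\lambda m/2$. From $t_j$ to $t_{j+1}$ it follows the growth rule, except that the probabilities and increments are computed from its own values $w^\circ,s^\circ,S^\circ$ at time $t_j$. It copies the struggle links of the true network. Each of its draws is maximally coupled with the corresponding true draw.

Label each edge by its endpoints and by the draw or link that created it, and give absent edges weight zero. Let $\cE_s=\sum_i|s_i-s_i'|$ and $\cE_w=\sum_e|w_e-w'_e|$. Write $\pi_l=s_l/S$ and $\pi'_l=s^\circ_l/S^\circ$.

For one draw, the mean discrepancy in the new edge is $\sum_l|\pi_l-\pi_l'|$. The mean discrepancy in the gain of the target is $1+\delta$ times this. The mean $\ell^1$ discrepancy in the reinforcements is at most
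\[
\delta\sum_l\Big[|\pi_l-\pi'_l|+\min(\pi_l,\pi'_l)\sum_{e\ni l}\Big|\frac{w_e}{s_l}-\frac{w_e^\circ}{s_l^\circ}\Big|\Big]
\le2\delta\sum_l|\pi_l-\pi'_l|+2\delta\sum_e\Big|\frac{w_e}S-\frac{w^\circ_e}{S^\circ}\Big| .
\]
This term feeds both $\cE_w$ and, through the other endpoints, $\cE_s$. By Lemma~\ref{links}, replacing $s^\circ/S^\circ$ and $w^\circ/S^\circ$ by $s'/S$ and $w'/S$ costs at most $C\eta+o(1)$ in mean. So does replacing $h_n$ by $1/(\lambda n)$, since $\cE_s,\cE_w\le Cn$. For large $t$, the quantity $\cE(n)=\max(\E\cE_s,\E\cE_w)$ therefore satisfies
\[
\cE(n+1)\le(1+\nu/n)\,\cE(n)+C\eta,\qquad \nu=(1+5\delta)/\lambda .
\]
As $\lambda=1+2\delta+\sigma/m$, the hypothesis $3m\delta<\sigma$ says that $\nu<1$. Hence
\begin{equation}
\limsup_{t\to\infty}\cE(t)/t\le C\big[\eta+(1+\eta)^{-J(1-\nu)}\big],\label{close}
\end{equation}
with $C$ independent of $\eta$ and $J$. Existing edges have weight at least 1, so $\cE_w$ also controls the number of unmatched edges and the discrepancy in degrees.

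\emph{Step 2: the struggle links.} Let $r\ge1$. Call a step disturbed if a true target lies in $G$ or is adjacent to $G$. In undisturbed steps, the ordered graph induced on $G$, marked with the deficits $\lceil s_c-s_i\rceil$, moves according to a fixed Markov kernel on a countable set. We call the chain with this kernel the ideal chain.

The ideal chain can reach the empty state from any state. Choose a large number of future newcomers so that their deficits and the present ones have an even sum, which is possible because $r$ is odd. Join each unit of present deficit to a different newcomer. The remaining deficits equal $r$ or $r-1$ and have an even sum, so by the Erd\H{o}s--Gallai criterion they are the degrees of a simple graph on the newcomers. Since $0<p<1$, with positive probability each of these edges is proposed by its older end when its younger end is born, and no other edge is proposed. Inequality (\ref{foster}) with $\mu=2r$ also holds for the ideal chain. By Foster's criterion, the chain hits the empty state almost surely, and its return time has finite mean.

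For the true network, (\ref{foster}) gives $\sum_{n\le t}\E D(n)\le Ct$. A step is disturbed with conditional probability at most $C|G|\max_is_i/n$. By Theorem~\ref{time}, only $o(t)$ steps are therefore disturbed in mean. Consider the times $n\le t$ for which no step in $[n-M,n+M]$ is disturbed and $G$ is empty at some time in each half of this interval. The bound on $D$ and the recurrence of the ideal chain show that their mean fraction tends to one, as $t\to\infty$ and then $M\to\infty$. So all but $o(t)$ nodes are born in undisturbed excursions of $G$ from the empty state.

At the start of each true excursion in a batch, run an ideal excursion with the same coins and primed draws. After a disturbance, or at the end of the batch, complete it with fresh randomness. The resulting objects are independent and identically distributed, and only $o(t)$ of them differ from the true ones. Thus, up to $o(t)$ nodes, each primed batch consists of independent copies of a finite random graph of finite mean size, in which every node has $m$ independent targets of law $\pi'$. For $r=0$ this is immediate, the graphs being single nodes.

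\emph{Step 3: convergence.} We show by induction on $j$ that the primed network at time $t_j$ converges locally \cite{BS}. That is, for each radius, the empirical law of the weighted ball around a node converges in probability to a deterministic law on a countable set. This holds for the cycle.

In one batch an old node gains a sum of independent bounded terms of total mean $O(s^\circ)$, plus at most $r$. Hence $\E\sum_i(s'_i)^2=O(t)$ at every $t_j$. So if local convergence holds at $t_j$, the law of the ball around a node drawn from $\pi'$ also converges. Changing $o(t)$ new nodes of bounded degree does not affect a local limit, and we may use the description of the batch from Step 2.

Now explore the ball at time $t_{j+1}$ around a uniform root. Each old node that we meet has been drawn an asymptotically Poisson number of times, with mean $\eta s^\circ/\lambda$. Each such draw reveals a new size-biased excursion graph. Each further draw made by a node of that graph reveals an independent old ball chosen by $\pi'$. With probability tending to one, the finitely many revealed pieces are disjoint, and the updated weights are functions of them. The law of the ball therefore converges. The explorations from two independent roots are asymptotically independent, so the empirical law converges in probability. This completes the induction.

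By (\ref{close}), the empirical mean of any bounded Lipschitz function of $(s,k)$ or of $w$ is arbitrarily close in $L^1$ to a quantity that converges to a constant. It therefore converges to a constant itself. Theorem~\ref{main} supplies tightness and uniform integrability. So the limit laws exist, and their integrated tails $R^X$ lie between $R^X_-$ and $R^X_+$.

\emph{Step 4: tails.} Let $y>1$ and $t'=\lfloor y^at\rfloor$, so that $\Pi_{t'}/\Pi_t\to y$. Since $s_i/\Pi$ is a submartingale,
\[
\E\sum_{i\le t'}\big(s_i(t')\Pi_t/\Pi_{t'}-x\big)_+\ge\E\sum_{i\le t}(s_i(t)-x)_+ .
\]
Divide by $t$ and pass to the limit to get $y^{a-1}R^s(yx)\ge R^s(x)$. Thus $(a-1)x^{a-1}R^s(x)$ increases to some $A\in[A_-,A_+]$. The monotone density theorem \cite{BGT} gives $P(s>x)\sim Ax^{-a}$. The same argument applies to weights.

For degrees, put $\Theta=s-\kappa k$. By (\ref{drift}), $\Theta_i$ is, up to a bounded term, a martingale with bounded jumps and conditional variances at most $Ch_ns_i(n)$. The Burkholder--Rosenthal inequality \cite{HH} and Lemma~\ref{mom} give $\E[|\Theta_i(t)|^{2q};\,T=\infty]\le C(t/i)^{q/a}$. Choose $q$ with $a+1<2q<2a$. Averaging over $i$ shows that $\E|\Theta|^{2q}<\infty$ under the limit law. Hence, for every $\varepsilon>0$, as $j\to\infty$,
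\begin{equation}
P(|\Theta|>\varepsilon j)=o(j^{-a-1}),\qquad \E\big[|\Theta|;\,|\Theta|>\varepsilon j\big]=o(j^{-a}).\label{theta}
\end{equation}
In particular $P(k>j)\sim A(\kappa j)^{-a}$.

Fix $j\ge\sigma$. Struggle links never raise a degree above $\sigma$, and a target is repeated within step $n$ with probability at most $C\max_is_i/n$. So the mean number of nodes with degree above $j$ increases in step $n$ by $\E[h_n\sum_{i:k_i=j}s_i]+o(1)$. Averaging over $n$ gives $\lambda P(k>j)=\E[s;\,k=j]$. By (\ref{theta}), the right side is $(\kappa+O(\varepsilon))\,jP(k=j)+o(j^{-a})$. Letting $\varepsilon\to0$ yields $P(k=j)\sim aA\kappa^{-a}j^{-a-1}$. $\square$

\section{Conclusion and discussion}

The three power laws seen by Fu \emph{et al.} hold for all parameter values. The struggle enters their exponents only through the number $\rho$ of links that it adds per step. When every struggling node makes attempts, the threshold fixes this number and $p$ does not affect it. The droop-head of the strength distribution comes from fluctuations that the mean-field theory omits, and Theorem~\ref{head} bounds its size. Reference \cite{Fu} does not report $m$ or $s_c$, so we make no numerical comparison with its figures.

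Several questions remain. First, for $\delta>0$ outside the range of Theorem~\ref{limit}, we have proved the bounds (\ref{sand}) but not convergence. The coupling fails for large $\delta$. For even $r$, the ideal chain conserves the parity of the total deficit, and this obstructs Step 2. Second, the constants $B_\pm$ can be far apart, as can $A_\pm$ in the unsaturated case. Third, an exact formula for the amplitude $A$ at $\delta>0$ would require the joint law of neighboring strengths, which the convex comparison avoids.

\begin{thebibliography}{99}

\bibitem{Review} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. {\bf 74}, 47 (2002).

\bibitem{BA} D. J. de S. Price, J. Amer. Soc. Inform. Sci. {\bf 27}, 292 (1976); A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).

\bibitem{Exact} P. L. Krapivsky, S. Redner and F. Leyvraz, Phys. Rev. Lett. {\bf 85}, 4629 (2000); S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. Lett. {\bf 85}, 4633 (2000); B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, Random Struct. Alg. {\bf 18}, 279 (2001).

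\bibitem{Mori} T. F. M\'ori, Combin. Probab. Comput. {\bf 14}, 339 (2005).

\bibitem{Branch} A. Rudas, B. T\'oth and B. Valk\'o, Random Struct. Alg. {\bf 31}, 186 (2007); K. B. Athreya, A. P. Ghosh and S. Sethuraman, Proc. Indian Acad. Sci. (Math. Sci.) {\bf 118}, 473 (2008).

\bibitem{Data} A. Barrat, M. Barth\'elemy, R. Pastor-Satorras and A. Vespignani, Proc. Natl. Acad. Sci. U.S.A. {\bf 101}, 3747 (2004).

\bibitem{BBV} A. Barrat, M. Barth\'elemy and A. Vespignani, Phys. Rev. Lett. {\bf 92}, 228701 (2004); Preprint cond-mat/0406238 (2004).

\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes, Preprint cond-mat/0408343 (2004); see Eq.~(18) there.

\bibitem{Other} \'A. Backhausz and T. F. M\'ori, Preprint arXiv:1206.0633 (2012); L. Tan and D. Lei, J. Appl. Math. {\bf 2013}, 902519 (2013).

\bibitem{FI} N. Fountoulakis and T. Iyer, Preprint arXiv:2101.02734 (2021).

\bibitem{Fu} C.-J. Fu, Q. Ou, W. Chen, B.-H. Wang, Y.-D. Jin, Y.-W. Niu and T. Zhou, Preprint cond-mat/0408155 (2004).

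\bibitem{Convex} N. El Karoui, M. Jeanblanc-Picqu\'e and S. E. Shreve, Math. Finance {\bf 8}, 93 (1998); J. Bergenthum and L. R\"uschendorf, Ann. Probab. {\bf 35}, 228 (2007).

\bibitem{HH} P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application} (Academic Press, New York, 1980), Chap.~2.

\bibitem{BS} I. Benjamini and O. Schramm, Electron. J. Probab. {\bf 6}, no.~23 (2001).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation} (Cambridge University Press, Cambridge, 1987), Sec.~1.7.

\end{thebibliography}
\end{document}
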